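\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[scale=0.71]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cutting curves with almost opposite orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_1$ and $C_2$ be curves in $\R^d$, and let $p$ be the probability that $d+1$ random parameters give simplices of the same orientation on both. We prove that some hyperplane meets the segment $C_1(t)C_2(t)$ for all $t$ outside a set of measure $4p^{1/(d+1)}$. For generic curves and $p^{1/(d+1)}<1/((d+1)(d+2))$ the factor $4$ can be replaced by $1$. This is optimal, and in every dimension $d\ge2$ it fails without a restriction on $p$. The case $p=0$ contains the theorem of Holmsen, Kincses and Rold\'an-Pensado on convex curves. The results follow from an exact extremal theorem for finite point sets.
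\end{abstract}

\maketitle

\section{Introduction}

Holmsen, Kincses and Rold\'an-Pensado \cite{HKR} established the following: {\em If $C_1$ and $C_2$ are oppositely oriented convex curves in $\R^d$, then one hyperplane meets all the segments $C_1(t)C_2(t)$.} The planar case is due to Hajnal, Szab\'o and Totik \cite{HST}. The proof in \cite{HKR} applies to any two spanning point sets with opposite order-types.

That proof needs every simplex to be reversed, and it is natural to ask what survives when some are not. For point transversals the analogous question is settled by the sharp fractional Helly theorem of Kalai \cite{Kal} and Eckhoff \cite{Eck}: {\em If among $n\ge k+d+1$ convex sets in $\R^d$ fewer than $\binom{k+d+1}{d+1}$ of the $(d+1)$-tuples have empty intersection, then some point lies in all but at most $k$ of the sets.} For hyperplanes, the fractional Helly theorem of Alon and Kalai \cite{AK} provides a transversal to a positive fraction of the sets. We know of no earlier quantitative form of the theorem in \cite{HKR}.

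In this paper we find the optimal such form, in which the bound of Kalai and Eckhoff reappears. As in \cite{HKR}, the argument rests on the degree of a map between spheres. We combine it with a dimension count for symmetric polynomials, in the spirit of Lov\'asz \cite{Lov}.

\medskip

By a \emph{curve} we mean any continuous map $C\colon[0,1]\to\R^d$. It is \emph{generic} if $\{t: C(t)\in H\}$ has measure zero for every hyperplane $H$. Convex curves are generic, and so are polynomial curves which do not lie in a hyperplane. For $a_0,\dots,a_d\in\R^d$ write
\[
 [a_0,\dots,a_d]=\det\begin{bmatrix}a_0&\cdots&a_d\\1&\cdots&1\end{bmatrix}.
\]
To a pair of curves $C_1,C_2$ we attach two numbers. The first, $p$, is the Lebesgue measure of the set of $(t_0,\dots,t_d)\in[0,1]^{d+1}$ with
\[
 [C_1(t_0),\dots,C_1(t_d)]\cdot[C_2(t_0),\dots,C_2(t_d)]>0.
\]
The second, $\delta$, is the minimum over all hyperplanes $H$ of the measure of the set of $t$ for which $C_1(t)$ and $C_2(t)$ lie in the same open halfspace bounded by $H$. (We will see that the minimum is attained.) Our main result is the following.

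\begin{theorem}\label{curves}
Let $C_1$ and $C_2$ be curves in $\R^d$.
\begin{enumerate}
\item[(a)] We always have $\delta^{d+1}\le\binom{2d+2}{d+1}p$. In particular $\delta\le4p^{1/(d+1)}$.
\item[(b)] If the curves are generic, then $\delta^{d+1}\le\big(1+(d+1)\delta\big)p$.
\item[(c)] If the curves are generic and $p^{1/(d+1)}<\frac1{(d+1)(d+2)}$, then $\delta\le p^{1/(d+1)}$.
\end{enumerate}
\end{theorem}

Oppositely oriented convex curves have $p=0$. An open subset of $[0,1]$ of measure zero is empty, so we recover the theorem of \cite{HKR}. One might hope that $\delta\le p^{1/(d+1)}$ holds for all generic curves. This inequality cannot be improved, but it is false in general.

\begin{theorem}\label{sharp curves}
\begin{enumerate}
\item[(a)] For all $d\ge1$, $0<\theta<1$ and $\varepsilon>0$ there are generic curves in $\R^d$ with $p<\theta^{d+1}+\varepsilon$ and $\delta>\theta-\varepsilon$.
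\item[(b)] For every $d\ge2$ there are generic curves in $\R^d$ with $\delta>p^{1/(d+1)}$.
\end{enumerate}
\end{theorem}

Note that even for large $p$, Theorem \ref{curves}(b) loses only a factor $(d+2)^{1/(d+1)}$ in $\delta$, and this tends to $1$ as $d$ grows. Both theorems come from their finite counterparts, Theorems \ref{finite} and \ref{sharp finite} below.

\section{Order-types}

Let $A=(a_1,\dots,a_n)$ and $B=(b_1,\dots,b_n)$ be sequences of points in $\R^d$, and put $[n]=\{1,\dots,n\}$. A set $\{i_0,\dots,i_d\}\subseteq[n]$ is \emph{preserved} if
\[
 [a_{i_0},\dots,a_{i_d}]\cdot[b_{i_0},\dots,b_{i_d}]>0,
\]
and \emph{reversed} if this product is negative. Let $P$ be the number of preserved sets. Thus $P=0$ when $A$ and $B$ have opposite order-types. The pair $A,B$ is in \emph{general position} if none of these products vanishes. We allow the segment $a_ib_i$ to be a single point.

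\begin{theorem}\label{finite}
Let $k\ge0$ be an integer. In each of the following cases some hyperplane meets all but at most $k$ of the segments $a_ib_i$.
\begin{enumerate}
\item[(a)] $\binom{2d+2}{d+1}P<\binom{k+2d+2}{d+1}$.
\item[(b)] The pair is in general position, $n>d$, and $\Big(1+\frac{(d+1)k}{n-d}\Big)P<\binom{k+d+1}{d+1}$.
\item[(c)] The pair is in general position, $n>(d+1)(d+2)(k+1)$, and $P<\binom{k+d+1}{d+1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp finite}
\begin{enumerate}
\item[(a)] For all $d\ge1$, $k\ge0$ and $n\ge k+d+1$ there is a pair in general position with $P=\binom{k+d+1}{d+1}$ for which every hyperplane misses at least $k+1$ segments.
\item[(b)] For every $d\ge2$ there is a $c_d>0$ with the following property. For arbitrarily large $n$ there are a pair in general position and an integer $m\ge n/2$ such that every hyperplane misses at least $m$ segments and $P\le(1-c_d)\,m^{d+1}/(d+1)!$.
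\end{enumerate}
\end{theorem}

\begin{remark}
For $k=0$, Theorem \ref{finite}(a) gives a hyperplane transversal whenever no set is preserved. By compactness the same holds for infinite families. This strengthens \cite[Theorem 2.1]{HKR}: the points need not span $\R^d$, and a determinant may vanish for $A$ without vanishing for $B$.
\end{remark}

\begin{remark}
Taking $k=m-1$ in Theorem \ref{sharp finite}(b) shows that for $d\ge2$ the lower bound on $n$ in Theorem \ref{finite}(c) cannot be replaced by $n\ge k+d+1$. For $d=1$ it can, by \cite{Kal,Eck}, since two disjoint intervals form a preserved pair. We have not determined the least factor that can replace $(d+1)(d+2)$, nor the exact bound for smaller $n$.
\end{remark}

Theorems \ref{finite} and \ref{sharp finite} are proved in the next two sections. The passage to curves is by sampling.

\begin{proof}[Proof of Theorem \ref{curves}]
For $x$ in the unit sphere $\Ss^d\subset\R^{d+1}$ let $q_x(t)=\langle x,(C_1(t),1)\rangle\langle x,(C_2(t),1)\rangle$, and let $\mu(x)$ be the measure of $\{t:q_x(t)>0\}$. At the two poles $(0,\dots,0,\pm1)$ we have $\mu=1$. Every other $x$ defines a hyperplane in $\R^d$, which misses $C_1(t)C_2(t)$ exactly when $q_x(t)>0$.

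If $\mu(x)>\theta$, then for small $\varepsilon>0$ the set $E_x=\{t:q_x(t)\ge\varepsilon\}$ has measure greater than $\theta$, and $q_{x'}>0$ on $E_x$ for all $x'$ in a neighborhood of $x$. Hence $\mu$ is lower semicontinuous and attains its minimum $\delta$.

Fix $0<\theta<\delta$ and cover $\Ss^d$ by finitely many of these neighborhoods. Choose $t_1,\dots,t_n\in[0,1]$ independently and uniformly, and put $a_i=C_1(t_i)$ and $b_i=C_2(t_i)$. With probability tending to $1$, each of the finitely many sets $E_x$ contains more than $\theta n$ of the $t_i$, so that every hyperplane misses more than $k=\lfloor\theta n\rfloor$ segments. The ratio $P/\binom n{d+1}$ has mean $p$ and variance $O(1/n)$. For generic curves the sample is almost surely in general position.

We now apply Theorem \ref{finite} and let $n\to\infty$. Its first two cases give $\theta^{d+1}\le\binom{2d+2}{d+1}p$ and, for generic curves, $\theta^{d+1}\le(1+(d+1)\theta)p$. The third gives $\theta^{d+1}\le p$ for generic curves, provided $\theta<\frac1{(d+1)(d+2)}$. The theorem follows by taking $\theta$ as large as allowed.
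\end{proof}

\section{Proof of Theorem \ref{finite}}

Throughout this section we assume, for a contradiction, that every hyperplane misses at least $k+1$ segments. We pass to the vectors $v_i=(a_i,1)$ and $w_i=(b_i,1)$ in $\R^{d+1}$, and write $V_I$ and $W_I$ for the matrices whose columns are indexed by $I$. For $x\in\Ss^d$ let
\[
 U(x)=\{i\in[n]:\langle x,v_i\rangle\langle x,w_i\rangle>0\}.
\]
At the poles $U(x)=[n]$, and elsewhere $U(x)$ indexes the segments missed by a hyperplane. So $|U(x)|\ge k+1$ for all $x$.

The open sets $\{x:L\subseteq U(x)\}$ with $|L|=k+1$ cover $\Ss^d$. Hence, in a fine enough triangulation $\mathcal T$ of $\Ss^d$, each vertex $u$ can be given a list $L(u)$ of $k+1$ indices with $L(u)\subseteq U(x)$ for all $x$ in the closed star of $u$. We take $\mathcal T$ to be a barycentric subdivision, so that each vertex has a color $j(u)\in\{0,\dots,d\}$ and each $d$-simplex has one vertex of each color. A \emph{labeling} $\ell$ chooses an index $\ell(u)\in L(u)$ for every vertex. For a $d$-simplex $\sigma$ with vertices $u_0,\dots,u_d$, listed by color, put $\ell(\sigma)=(\ell(u_0),\dots,\ell(u_d))$.

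Let $\mathcal S_r$ be the space of real symmetric polynomials in $r$ variables with degree at most $k$ in each variable. Its dimension is $\binom{k+r}r$. For $\phi\in\mathcal S_r$ and $T\subseteq[n]$ with $|T|\le r$, let $\phi_T\in\mathcal S_{r-|T|}$ be obtained by substituting the elements of $T$ for $|T|$ of the variables. If $\phi_T\ne0$, then $\phi_{T'}\ne0$ for all $T'\subseteq T$. Moreover,
\begin{equation}\label{roots}
 \text{if $\phi_T\ne0$ and $|T|<r$, then $\phi_{T\cup\{i\}}=0$ for at most $k$ indices $i\notin T$,}
\end{equation}
since such indices are roots of a non-zero polynomial of degree at most $k$.

The following lemma is used in all three cases. It provides a signed probability distribution on labelings under which no simplex is labeled by a zero of $\phi$.

\begin{lemma}\label{weights}
For every non-zero $\phi\in\mathcal S_{d+1}$ there are real weights $\omega(\ell)$ on the labelings, with sum $1$, such that $\sum_{\ell:\,\ell(\sigma)=\mathbf i}\omega(\ell)=0$ for every $d$-simplex $\sigma$ and every $\mathbf i\in[n]^{d+1}$ with $\phi(\mathbf i)=0$.
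\end{lemma}

\begin{proof}
Choose $\mathbf y=(y_0,\dots,y_d)$ with $\phi(\mathbf y)\ne0$ and all $y_j\ne0$. By Lagrange interpolation, for each vertex $u$ there are numbers $\pi_u(i)$, $i\in L(u)$, such that
\begin{equation}\label{lagrange}
 \sum_{i\in L(u)}\pi_u(i)\,(i/y_{j(u)})^e=1\qquad\text{for }e=0,\dots,k.
\end{equation}
Write $\phi(\mathbf t)=\sum_{\mathbf e}c_{\mathbf e}\mathbf t^{\mathbf e}$, where $\mathbf e=(e_0,\dots,e_d)$, and set
\[
 \omega(\ell)=\frac1{\phi(\mathbf y)}\sum_{\mathbf e}c_{\mathbf e}\mathbf y^{\mathbf e}\prod_u\pi_u(\ell(u))\left(\frac{\ell(u)}{y_{j(u)}}\right)^{e_{j(u)}},
\]
the product being over all vertices of $\mathcal T$. By \eqref{lagrange}, summing over the label of a vertex removes its factor. So the weights add up to $1$. If instead we fix the labels $\mathbf i=(i_0,\dots,i_d)$ on the vertices $u_0,\dots,u_d$ of $\sigma$ and sum over the other labels, we obtain $\phi(\mathbf i)\phi(\mathbf y)^{-1}\prod_j\pi_{u_j}(i_j)$.
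\end{proof}

\subsection*{Arbitrary configurations}
Call $T\subseteq[n]$ \emph{independent} if both $V_T$ and $W_T$ have linearly independent columns. A \emph{cover} of $S\subseteq[n]$ is a pair $(X,Y)$ of linear subspaces of $\R^{d+1}$ such that $v_i\in X$ or $w_i\in Y$ for each $i\in S$. Its \emph{size} is $\dim X+\dim Y$. By Edmonds' matroid intersection theorem \cite{Edm}, the largest cardinality of an independent subset of $S$ equals the least size of a cover of $S$.

\begin{lemma}\label{basis}
For every non-zero $\psi\in\mathcal S_{2d+2}$ there is an independent $(d+1)$-set $I$ with $\psi_I\ne0$.
\end{lemma}

\begin{proof}
Let $T$ be a largest independent set with $\psi_T\ne0$, and suppose that $r=|T|\le d$. Consider any $S\supseteq T$ with $|S|\le2d+2$ and $\psi_S\ne0$. By the choice of $T$, the least size of a cover of $S$ is $r$. If $(X,Y)$ and $(X',Y')$ are covers of size $r$, then $(X+X',Y\cap Y')$ and $(X\cap X',Y+Y')$ are covers whose sizes add up to $2r$, so both have size $r$. It follows that among the covers of size $r$ there is exactly one, $(X_S,Y_S)$, for which $\dim X$ is maximal.

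Suppose $|S|<2d+2$. As $r\le d$, some $x\in\Ss^d$ is orthogonal to $X_S+Y_S$. The set $U(x)$ is disjoint from $S$, and by \eqref{roots} it contains an $i$ with $\psi_{S\cup\{i\}}\ne0$. Every cover of $S\cup\{i\}$ is a cover of $S$, but $(X_S,Y_S)$ does not cover $i$. Therefore $\dim X_{S\cup\{i\}}<\dim X_S$. Starting with $S=T$ we can take this step $r+1$ times, since $2r+1\le2d+2$. This contradicts $\dim X_T\le r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(a)]
The hypothesis is equivalent to $P\binom{k+d+1}{d+1}<\binom{k+2d+2}{2d+2}$, that is, to $P\dim\mathcal S_{d+1}<\dim\mathcal S_{2d+2}$. So there is a non-zero $\psi\in\mathcal S_{2d+2}$ with $\psi_J=0$ for every preserved $J$. Take $I$ from Lemma \ref{basis} and put $\phi=\psi_I$. The set $I$ is independent and not preserved, so it is reversed. Call a tuple of indices \emph{clean} if its entries together with $I$ contain no preserved set. By the symmetry of $\psi$, every $\mathbf i$ with $\phi(\mathbf i)\ne0$ is clean.

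\emph{Constructing a homotopy.}\\
Let $\beta_u(x)$ be the barycentric coordinates of $x$ in $\mathcal T$. For a labeling $\ell$ define $f_\ell\colon\Ss^d\times[0,1]\to\R^{d+1}$ by
\[
 f_\ell(x,t)=\Big((1-t)\sum_u\beta_u(x)\,v_{\ell(u)}w_{\ell(u)}^T+t\sum_{i\in I}v_iw_i^T\Big)x.
\]
By the choice of the lists, $\langle x,f_\ell(x,0)\rangle>0$. So $f_\ell(\cdot,0)$ has degree $1$ as a map to $\R^{d+1}\setminus\{0\}$. The map $f_\ell(\cdot,1)$ is linear with determinant $\det V_I\det W_I<0$, so it has degree $-1$.

We use the Cauchy--Binet formula as in the injectivity criterion of \cite{MFR}:
\[
 \det\Big(\sum_i\lambda_iv_iw_i^T\Big)=\sum_{|J|=d+1}\det V_J\,\det W_J\prod_{i\in J}\lambda_i.
\]
If $x$ lies in a simplex $\tau$ with clean labels and $t>0$, then for the matrix defining $f_\ell(x,t)$ no term of this sum is positive, and the term $J=I$ is negative. Hence $f_\ell$ has no zero on $\tau\times[0,1]$.

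\emph{Comparing the degrees.}\\
We define a nowhere zero map $g_\ell$ on the union of $\Ss^d\times\{0,1\}$ and the prisms $\tau\times[0,1]$ with $\dim\tau<d$. On $\Ss^d\times\{0,1\}$, and on the prisms over simplices with clean labels, let $g_\ell=f_\ell$. Over the remaining prisms extend $g_\ell$ by induction on $\dim\tau$. This is possible because the boundary of such a prism is a sphere of dimension less than $d$, and $\R^{d+1}\setminus\{0\}$ is $(d-1)$-connected. We choose the extension once for each $\tau$ and each assignment of labels to the vertices of $\tau$.

For a $d$-simplex $\sigma$, the degree of $g_\ell$ on the boundary of $\sigma\times[0,1]$ then depends only on $\sigma$ and $\ell(\sigma)$. Denote it by $\kappa(\sigma,\ell(\sigma))$. It is zero when $\ell(\sigma)$ is clean, since $f_\ell$ is then a nowhere zero extension to the prism. Orient the prisms so that their boundaries add up to $\Ss^d\times\{0\}-\Ss^d\times\{1\}$. Then $\sum_\sigma\kappa(\sigma,\ell(\sigma))=1-(-1)=2$ for every $\ell$. With the weights of Lemma \ref{weights} we get
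\[
 2=\sum_\sigma\sum_{\mathbf i}\kappa(\sigma,\mathbf i)\sum_{\ell:\,\ell(\sigma)=\mathbf i}\omega(\ell).
\]
If $\phi(\mathbf i)\ne0$ then $\kappa(\sigma,\mathbf i)=0$, and if $\phi(\mathbf i)=0$ then the inner sum vanishes. So the right-hand side is $0$, a contradiction.
\end{proof}

\subsection*{General position}
For the rest of the section the pair is in general position and $n>d$. Put $v_{-i}=-v_i$ and $w_{-i}=-w_i$. Let $K$ be the simplicial complex whose faces are the subsets of $\{\pm1,\dots,\pm n\}$ having at most $d+1$ elements, with distinct absolute values. These absolute values form the \emph{index set} of the face. We use oriented chains with real coefficients.

The linear extension of $i\mapsto v_i$ maps $K$ to $\R^{d+1}\setminus\{0\}$. Thus every $d$-cycle $z=\sum z_\tau\tau$ of $K$ has a degree $\deg_Vz\in\R$. For any $\xi$ which is not in the span of $d$ of the $v_i$, it is given by the usual count of preimages,
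\begin{equation}\label{degree}
 \deg_Vz=\sum_{\tau:\ \xi\in\operatorname{cone}V_\tau}z_\tau\sgn\det V_\tau .
\end{equation}
Define $\deg_W$ in the same way, and put $\Delta(z)=\frac12(\deg_Vz+\deg_Wz)$. For $\phi\in\mathcal S_{d+1}$ let $Z(\phi)$ be the space of $d$-cycles supported on simplices whose index set $I$ satisfies $\phi_I\ne0$.

\begin{lemma}\label{cycle}
If $\phi\ne0$, then there is a $z\in Z(\phi)$ with $\Delta(z)=1$.
\end{lemma}

\begin{proof}
Let $\ell$ be a labeling. On the closed star of a vertex $u$, the functions $\langle x,v_{\ell(u)}\rangle$ and $\langle x,w_{\ell(u)}\rangle$ have the same constant sign. Sending $u$ to $\pm\ell(u)$, with this sign, defines a simplicial map $\mathcal T\to K$. Its composition $f$ with either of the two maps $K\to\R^{d+1}\setminus\{0\}$ satisfies $\langle x,f(x)\rangle>0$, and so has degree $1$. The image $z_\ell$ of the fundamental cycle of $\mathcal T$ therefore has $\Delta(z_\ell)=1$. The contribution of a simplex $\sigma$ to $z_\ell$ depends only on $\sigma$ and $\ell(\sigma)$. By Lemma \ref{weights}, $z=\sum_\ell\omega(\ell)z_\ell$ is as required.
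\end{proof}

The next lemma evaluates \eqref{degree} at a lexicographic extension, a standard device for oriented matroids \cite{BLSWZ}.

\begin{lemma}\label{anchor}
Let $s_0,\dots,s_d\in[n]$ be distinct, and let $z$ be a $d$-cycle with $\Delta(z)\ne0$. Then there are a simplex in the support of $z$, with index set $I$, and a preserved set $J$, such that either $J=I$ or $\{s_0,\dots,s_j\}\subseteq J\subseteq I\cup\{s_j\}$ for some $j$.
\end{lemma}

\begin{proof}
Put $\xi=\sum_j\eta^jv_{s_j}$ and $\xi'=\sum_j\eta^jw_{s_j}$ with $\eta>0$ small. Let $R\subseteq[n]$ be a $d$-set, and let $s_j$ be the first of $s_0,\dots,s_d$ outside $R$. Then $\det(V_R,\xi)$ has the sign of $\det(V_R,v_{s_j})\ne0$, and $\det(W_R,\xi')$ has the sign of $\det(W_R,w_{s_j})\neq 0$. In particular we may compute $\deg_V$ with $\xi$ and $\deg_W$ with $\xi'$.

Suppose the conclusion fails, and let $\tau$ be in the support of $z$, with index set $I$. Then $I$ is reversed. For $i\in I$ and $R=I\setminus\{i\}$, the set $J=R\cup\{s_j\}$ satisfies $\{s_0,\dots,s_j\}\subseteq J\subseteq I\cup\{s_j\}$, so it is reversed too. By Cramer's rule, the coordinates of $\xi$ in the basis $V_I$ have the same signs as those of $\xi'$ in the basis $W_I$. Thus $\xi\in\operatorname{cone}V_\tau$ if and only if $\xi'\in\operatorname{cone}W_\tau$. Since $\det V_\tau$ and $\det W_\tau$ have opposite signs, $\tau$ contributes nothing to $\Delta(z)$. Hence $\Delta(z)=0$, a contradiction.
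\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(b)]
Let $s_0,\dots,s_d$ be the first terms of a random permutation of $[n]$. For a fixed $(d+1)$-set $J$, the number of $j$ with $\{s_0,\dots,s_j\}\subseteq J$ is the number of elements of $J$ which precede all $n-d-1$ elements outside $J$. Its expectation is $(d+1)/(n-d)$. So we can fix $s_0,\dots,s_d$ for which there are at most $(d+1)P/(n-d)$ pairs $(J,j)$ with $J$ preserved and $\{s_0,\dots,s_j\}\subseteq J$.

We require of $\phi\in\mathcal S_{d+1}$ that $\phi_J=0$ for every preserved $J$, and that $\phi_{J\setminus\{s_j\}}=0$ for each of these pairs. The polynomial $\phi_{J\setminus\{s_j\}}$ has one variable and degree at most $k$, and it already vanishes at $s_j$. So each pair adds at most $k$ linear conditions. By hypothesis the total number of conditions is less than $\dim\mathcal S_{d+1}$, and there is a solution $\phi\ne0$. Apply Lemma \ref{anchor} to the cycle from Lemma \ref{cycle}. The resulting set $I$ has $\phi_I\ne0$, yet it equals a preserved set or contains one of the sets $J\setminus\{s_j\}$. This is a contradiction.
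\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(c)]
Since $P<\dim\mathcal S_{d+1}$, there is a non-zero $\phi\in\mathcal S_{d+1}$ with $\phi_J=0$ for every preserved $J$. By Lemma \ref{cycle} we can choose $z\in Z(\phi)$ with $\Delta(z)=1$ for which $\|z\|=\sum|z_\tau|$ is minimal. We will shorten $z$ by averaging over cones, as is done in \cite{Gro,MW}.

Let $\tau$ be in the support of $z$, with index set $I$. Call $\tau$ \emph{good} for $s\in[n]$ if $s\notin I$ and $\phi_J\ne0$ for every $(d+1)$-subset $J$ of $I\cup\{s\}$. Otherwise call it \emph{bad} for $s$. Applying \eqref{roots} to the $d$-subsets of $I$, we see that $\tau$ is bad for at most $(d+1)(k+1)$ values of $s$.

Write $s*\tau$ for the cone with apex $s$ in the full simplex on $\{\pm1,\dots,\pm n\}$, with $s*\tau=0$ if $s\in\tau$. If $\tau$ is good for $s$, then $\partial(s*\tau)\in Z(\phi)$ and $I\cup\{s\}$ contains no preserved set. Lemma \ref{anchor}, with $\{s_0,\dots,s_d\}=I$, shows that $\Delta(\partial(s*\tau))=0$. Therefore
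\[
 z^s=z-\sum_{\tau\text{ good for }s}z_\tau\,\partial(s*\tau)
\]
belongs to $Z(\phi)$ and has $\Delta(z^s)=1$. As $z$ is a cycle, $z=\partial(s*z)$, and so we also have $z^s=\sum_{\tau\text{ bad for }s}z_\tau\,\partial(s*\tau)$. Each $\partial(s*\tau)$ has at most $d+2$ terms. Consequently
\[
 \frac1n\sum_{s=1}^n\|z^s\|\le\frac{(d+2)(d+1)(k+1)}n\,\|z\|<\|z\|,
\]
contrary to the choice of $z$.
\end{proof}

\section{Proof of Theorems \ref{sharp finite} and \ref{sharp curves}}

We begin with an observation on perturbations. Every hyperplane misses at least $m$ segments exactly when the $m$-th largest of the numbers $\langle x,v_i\rangle\langle x,w_i\rangle$ is positive for all $x\in\Ss^d$. By compactness this property survives small perturbations of the points. So does the property of a set being preserved or reversed.

\begin{proof}[Proof of Theorem \ref{sharp finite}(a)]
Let $N=k+d+1$. Put $a_i=b_i=(i,\dots,i^{d-1},\zeta i^d)$ for $i\le N$, and
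\[
 a_i=(i,\dots,i^{d-1},h_i),\qquad b_i=(i,\dots,i^{d-1},-h_i)\qquad\text{for }i>N.
\]
When $\zeta=0$, the sequence $B$ is a mirror image of $A$, and the determinant of a $(d+1)$-set not contained in $[N]$ is a non-zero linear form in the $h_i$. For generic $h_i$ all these sets are reversed, and they remain so for small $\zeta>0$. The first $N$ points then lie on an affine image of the moment curve. So all their $(d+1)$-subsets are preserved, and every hyperplane misses at least $N-d=k+1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp finite}(b)]
We use $N$ one-point segments as above, together with $G$ groups of eight proper segments. The construction works because $2\cdot12<5^2$, where $12$ and $5$ come from the following planar configuration.

\emph{Eight segments in the plane.}\\
Measure angles in degrees and let $e(\theta)=(\cos\theta,\sin\theta)$. Choose distinct numbers $\varepsilon_1,\dots,\varepsilon_G\in(0,1)$. Group $g$ consists of the eight segments $vw$ with
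\[
 v=e(45j-(-1)^j\alpha),\qquad w=e(45j+(-1)^j\alpha),
\]
where $j\in\{0,1,2,3\}$, and $\alpha=10+\varepsilon_g$ (a \emph{short} segment) or $\alpha=40+\varepsilon_g$ (a \emph{long} one).

A line through the origin meets $vw$ exactly when its direction, modulo $180$, lies in $[45j-\alpha,45j+\alpha]$. So in each group it meets at most one short and two long segments. By compactness there is a $c>0$ such that every line at distance less than $c$ from the origin misses at least five segments of each group. The line $\R e(7)$ contains no endpoint and misses exactly five segments of each group.

For two different segments, with parameters $j,\alpha$ and $j',\alpha'$, we have
\[
 \det(v,v')\det(w,w')=\sin^2\big(45(j'-j)\big)-\sin^2\big((-1)^{j'}\alpha'-(-1)^j\alpha\big).
\]
This is positive if $|j'-j|=2$, or if $j'-j$ is odd and both segments are short. In all other cases it is negative. So it is positive for exactly $8G^2+4G^2=12G^2$ unordered pairs.

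\emph{Placing the segments in $\R^d$.}\\
Write $\R^d=\R^2\times\R^{d-2}$ and $y(t)=(t,\dots,t^{d-2})$. For a large number $\rho$, replace the segment $vw$ of group $g$ by the segment from $a=(\rho^gv,y(g))$ to $b=(\rho^gw,y(g))$. For a small $\zeta>0$, chosen after $\rho$, add the one-point segments
\[
 a_i=b_i=\big(\zeta i^{d-1}e(7)+\zeta^2i^de(97),\ y(i)\big),\qquad i=1,\dots,N.
\]
Altogether we have $n=N+8G$ segments.

\emph{Counting the missed segments.}\\
A hyperplane misses at least $N-d$ of the one-point segments. Write it as $\{(q,y):\langle u,q\rangle=h(y)\}$, with $h$ affine and $|u|\in\{0,1\}$. Note that $h(y(g))$ is a polynomial in $g$ of degree at most $d-2$. If $u=0$, the hyperplane meets at most $d-2$ groups. If $|u|=1$, it misses at least five segments of group $g$ unless
\begin{equation}\label{scale}
 c\rho^g\le|h(y(g))|\le\rho^g.
\end{equation}
For any $d$ values of $g$, the numbers $h(y(g))$ satisfy a linear relation with non-zero coefficients independent of $h$ and $\rho$, namely the vanishing of their divided difference. For large $\rho$ they cannot all satisfy \eqref{scale}, as the last term of the relation would dominate. So every hyperplane misses at least
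\[
 m=N-d+5(G-d+1)
\]
segments.

\emph{Counting the preserved sets.}\\
All $(d+1)$-sets of one-point segments are preserved. As $\zeta\to0$, the hyperplane through any $d$ of these points tends to $\R e(7)\times\R^{d-2}$. So for small $\zeta$ they form a preserved set with exactly $5G$ of the proper segments, and a reversed set with the others.

At $\zeta=0$, any $d-1$ of the points affinely span $\{0\}\times\R^{d-2}$. Together with two proper segments they give a product of determinants which is a positive multiple of $\det(v,v')\det(w,w')$. So for small $\zeta$ they form a preserved set with exactly $12G^2$ pairs, and a reversed set with the others. After a small perturbation into general position we therefore have
\[
 P\le\binom N{d+1}+5G\binom Nd+12G^2\binom N{d-1}+(8G)^3n^{d-2}.
\]
Let $G=\lfloor\eta N\rfloor$ with $0<\eta<1$ fixed, and let $N\to\infty$. Then
\begin{align*}
 \limsup\frac{(d+1)!\,P}{N^{d+1}}&\le1+5(d+1)\eta+24\binom{d+1}2\eta^2+O_d(\eta^3),\\
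 \lim\frac{m^{d+1}}{N^{d+1}}=(1+5\eta)^{d+1}&\ge1+5(d+1)\eta+25\binom{d+1}2\eta^2.
\end{align*}
For small $\eta$ the first quantity is strictly less than the second. Finally, $m\ge n/2$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp curves}]
Take a pair $A,B$ in general position for which every hyperplane misses at least $m$ of the $n$ segments. Choose disjoint closed intervals $T_1,\dots,T_n\subset[0,1]$ of length $(n-1)/n^2$. By the Weierstrass approximation theorem there are polynomial curves $C_1$ and $C_2$ which on each $T_i$ are as close as we like to $a_i$ and $b_i$, respectively. For a close enough approximation neither curve lies in a hyperplane, so both are generic. By the observation opening this section,
\[
 \delta\ge\frac{m-1}n\qquad\text{and}\qquad p\le\frac{(d+1)!\,P}{n^{d+1}}+O_d\Big(\frac1n\Big).
\]
The error term accounts for tuples with a parameter outside the intervals, or with two parameters in the same interval. Part (a) now follows from Theorem \ref{sharp finite}(a) with $k=\lfloor\theta n\rfloor$, and part (b) from Theorem \ref{sharp finite}(b), in both cases by taking $n$ large.
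\end{proof}

\end{document}
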